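\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\half}{\tfrac12}
\newcommand{\xhat}{\hat{\mathbf x}}
\newcommand{\yhat}{\hat{\mathbf y}}
\newcommand{\zhat}{\hat{\mathbf z}}
\newcommand{\jhat}{\hat{\jmath}}
\newcommand{\sg}[3]{{#1}{#2}{#3}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{Tangent unit-vector fields on an octant: tripods, minimal connections and the Dirichlet energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $O$ be an octant of $S^2$, and consider the continuous maps $O\to S^2$ that send each side of $O$ into the great circle through it. Majumdar, Robbins and Zyskin gave a formula for the infimum $\Ecal(H)$ of the Dirichlet energy in each homotopy class $H$ of such maps. We give a short proof which treats all classes together. The lower bound rests on the fact that two disjoint tripods in a triangle cannot both reach all three sides. The upper bound comes from a minimal connection on the edges of a cube. The proof also simplifies the formula. Colour the eight octants of the target like a chessboard, and add up the absolute values of the degrees over each colour. If $A$ is the larger sum, then $\Ecal(H)=(2A-1)\pi$. The original formula needs a correction for certain classes with a vanishing kink number, and we supply it.
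\end{abstract}

\section{Statement of Results}\label{sec:statement}

For maps from the two-sphere to itself, the least Dirichlet energy in a homotopy class can be read off from the degree $d$. It is $8\pi|d|$, twice the area that the map is obliged to cover. Majumdar, Robbins and Zyskin \cite{mrz,mrz-cr} found that, in a boundary-value problem arising from liquid crystals, a map may be obliged to cover more area than its degrees account for, and they evaluated the excess. This paper gives a short proof of their result.

Let $O=\{r\in S^2 : r_x,r_y,r_z\ge0\}$. For $j=x,y,z$, let $O_j$ be the side of $O$ on which $r_j=0$. A continuous map $\nu:O\to S^2$ satisfies \emph{tangent boundary conditions} if $\nu_j=0$ on $O_j$ for each $j$, and $\Ccal_T(O,S^2)$ is the space of such maps. For a homotopy class $H$ in this space, put
\[
\Ecal(H)=\inf_{\nu\in H\cap W^{1,2}}E(\nu),\qquad E(\nu)=\int_O|\nu'|^2\,dA .
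\]

We regard the sign triples $\sigma\in\{\pm1\}^3$ as the vertices of a cube. We write $\sigma\sim\rho$ if $\sigma$ and $\rho$ are \emph{adjacent}, that is, differ in exactly one coordinate. The \emph{parity} of $\sigma$ is $p(\sigma)=\sigma_x\sigma_y\sigma_z$. The isometry $R_\sigma=\operatorname{diag}(\sigma_x,\sigma_y,\sigma_z)$ has determinant $p(\sigma)$ and carries the interior of $O$ onto an open octant $\Sigma_\sigma$, called a \emph{sector}.

A map $\nu\in\Ccal_T(O,S^2)$ has the following homotopy invariants. At the corners of $O$ we have $\nu(\jhat)=e_j\jhat$, and $e\in\{\pm1\}^3$ is the triple of \emph{edge signs}. Traverse $\partial O$ in the order $\xhat,\yhat,\zhat$. Up to homotopy in its great circle, the path $\nu|_{O_j}$ differs from the shortest path with the same ends by $k_j$ clockwise turns about $\jhat$. The integers $k_j$ are the \emph{kink numbers}. Finally, $\nu(\partial O)$ avoids the sectors, so $\nu$ has a degree $d_\sigma$ over each $\Sigma_\sigma$. The \emph{wrapping numbers} are $w_\sigma=-d_\sigma$, and the \emph{trapped area} is $\Omega=\frac\pi2\sum_\sigma w_\sigma$.

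We use two facts from the homotopy classification \cite{rz,mrz-refl,mrz-poly}. The first is that
\begin{equation}\label{eq:d}
d_\sigma=c-\half\sum_j k_j\sigma_j+p(e)\,\delta_{\sigma,e},
\qquad c=-\frac{\Omega}{4\pi}-\frac{p(e)}8 .
\end{equation}
The second is that two maps with the same wrapping numbers are homotopic.\footnote{Both are elementary. The boundary curve determines the degrees up to a common constant. It differs from the boundary curve of $R_e$ by full great circles, each of which bounds a hemisphere, and this gives \eqref{eq:d}. By \eqref{eq:sum} and \eqref{eq:d}, two maps with the same degrees have the same $e$ and $k$, so they can be deformed to agree on $\partial O$. They then fit together into a map $S^2\to S^2$ of degree zero, which is null-homotopic by Hopf's theorem.} On the cube, the functions $p(\sigma)$ and $p(\sigma)\sigma_j$ are orthogonal to all affine functions. Hence \eqref{eq:d} gives the sum rules
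\begin{equation}\label{eq:sum}
\sum_\sigma p(\sigma)\,d_\sigma=1,\qquad \sum_\sigma p(\sigma)\,\sigma_j\,d_\sigma=e_j .
\end{equation}

A class is \emph{nonconformal} if it has wrapping numbers of both signs. For such a class, choose $\sigma_+$ and $\sigma_-$ at which $w_\sigma$ is greatest and least respectively, and define
\begin{equation}\label{eq:Delta}
\Delta(H)=2\max\Big(0,\ w_{\sigma_+}-\sum_{\sigma\sim\sigma_+}\Phi(w_\sigma)-\chi,\ 
|w_{\sigma_-}|-\sum_{\sigma\sim\sigma_-}\Phi(-w_\sigma)-\chi\Big),
\end{equation}
where $\Phi(x)=\max(x,0)$ and
\begin{equation}\label{eq:chi}
\chi=\begin{cases}1,& k_xk_yk_z\le0,\\ 0,& k_xk_yk_z>0.\end{cases}
\end{equation}
Lemma~\ref{lem:T} will show that the choices do not matter. For all other classes, put $\Delta(H)=0$. We also set
\[
A(H)=\max\Big(\sum_{p(\sigma)=1}|w_\sigma|,\ \sum_{p(\sigma)=-1}|w_\sigma|\Big).
\]

\begin{thm}\label{thm:1}
Every homotopy class $H\subset\Ccal_T(O,S^2)$ satisfies
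\[
\Ecal(H)\ge\Big(\sum_\sigma|w_\sigma|+\Delta(H)\Big)\pi .
\]
\end{thm}

\begin{thm}\label{thm:2}
Every homotopy class $H\subset\Ccal_T(O,S^2)$ satisfies
\[
\Ecal(H)\le\big(2A(H)-1\big)\pi\le\Big(\sum_\sigma|w_\sigma|+\Delta(H)\Big)\pi .
\]
\end{thm}

\begin{cor}\label{cor:1}
For every $H$,
\[
\Ecal(H)=\Big(\sum_\sigma|w_\sigma|+\Delta(H)\Big)\pi=\big(2A(H)-1\big)\pi .
\]
\end{cor}

The first equality is the main result of \cite{mrz}, with one necessary change. In \cite{mrz}, $\chi$ is taken to be $0$ when $k_xk_yk_z=0$. With that convention the lower bound is false: Section~\ref{sec:example} gives a class whose infimum energy is $3\pi$, while the printed formula gives $5\pi$. The example lies in a case whose proof is omitted in \cite[Section 2.4, Case 5]{mrz}. The two definitions of $\Delta(H)$ can differ only for nonconformal classes with $k_xk_yk_z=0$. Since Corollary~\ref{cor:1} determines $\Ecal(H)$ for every class, it contains every valid instance of the original statement.

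Theorem~\ref{thm:1} is proved in Section~\ref{sec:lower} and Theorem~\ref{thm:2} in Section~\ref{sec:upper}. The only earlier proof known to us is that of \cite{mrz}, and we keep two of its ideas. One is to count preimages in a sector and its three neighbours. The other is to insert quarter-spheres at the corners of $O$. We use none of its lemmas.

In \cite{mrz} the preimages are counted by minimising the spelling length over products of conjugacy classes in a free group, with separate calculations according to the signs of the kink numbers. (For later work on this length and its relation to area, see \cite{nie,riley}.) Here that machinery is replaced by one observation about plane graphs, Proposition~\ref{prop:tripod}. The cancellation move in its proof is the standard removal of a dipole from a picture over a group presentation \cite{bp}, and the last step is familiar from the board game Y. The upper bound in \cite{mrz} starts from rational maps and adds quarter-spheres according to a list of cases. Here every representative is built from an isometry by repeating a single operation. The operations are selected by a minimal connection, a notion we adapt from Brezis, Coron and Lieb \cite{bcl}.

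\subsection{Nematic liquid crystals in a rectangular prism}

The octant problem describes a nematic liquid crystal near a corner of a rectangular prism, when the director is required to be tangent to the faces. Each reflection-symmetric homotopy class $h$ of such fields corresponds to a class $H$ on the octant. By comparison with radially constant fields, it is shown in \cite[Section 1.1]{mrz} that the infimum one-constant Oseen--Frank energy $\Ecal_3(h)$ lies between $4L_z\Ecal(H)$ and $4L\,\Ecal(H)$. Here $L_z$ is the length of the shortest edge and $L$ that of the diagonal. With Corollary~\ref{cor:1}, these estimates take the form
\[
4\pi L_z\big(2A(H)-1\big)\le\Ecal_3(h)\le4\pi L\big(2A(H)-1\big).
\]
They play no part in what follows.

\section{Lower bound for $\Ecal(H)$}\label{sec:lower}

The energy of a map is at least twice the area it covers, counted with multiplicity, so the task is to count preimages. This is done in Section~\ref{sec:tripod}. The count is compared with $\Delta(H)$ in Section~\ref{sec:T}, and integrated in Section~\ref{sec:proof1}.

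For a vertex $\sigma$ of the cube and a sign $\eta=\pm1$, let
\[
G_\eta(\sigma)=\eta d_\sigma-\sum_{\rho\sim\sigma}\Phi(\eta d_\rho),
\qquad
\chi_\eta(\sigma)=\half\big(1+\eta\,p(\sigma)\big)\in\{0,1\},
\]
and put
\begin{equation}\label{eq:T}
T=\max\Big(0,\ \max_{\sigma,\eta}\big(G_\eta(\sigma)-\chi_\eta(\sigma)\big)\Big).
\end{equation}

\subsection{Preimages of a tripod}\label{sec:tripod}

It is convenient to relax the boundary conditions. Fix a small $\epsilon>0$, and let $\mu:O\to S^2$ be a smooth map such that
\begin{equation}\label{eq:approx}
|\mu_j|<\epsilon\ \text{ on }O_j,\qquad j=x,y,z.
\end{equation}
Let $O^\epsilon=\{s\in O: s_x,s_y,s_z>\epsilon\}$. For $s\in O^\epsilon$, the eight points $s^\sigma=R_\sigma s$ lie outside $\mu(\partial O)$, and they are the corners of a box inscribed in $S^2$. Project the twelve edges of this box radially onto $S^2$. The projection of an edge parallel to $\jhat$ is called a \emph{leg of colour $j$}. Along such a leg, the two coordinates other than the $j$th exceed $\epsilon$ in absolute value. By \eqref{eq:approx}, its preimage can therefore meet $\partial O$ only in the interior of the side $O_j$.

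Call $s$ \emph{generic} if every $s^\sigma$ is a regular value of $\mu$, and if $\mu$ and its restrictions to the sides are transverse to all the legs. Almost every $s\in O^\epsilon$ is generic. Indeed, a leg of colour $z$ lies in a level curve $r_x/r_y=\pm s_x/s_y$, and similarly for the other colours. So it suffices to apply Sard's theorem to $\mu$, to the ratios of its components, and to the restrictions of these ratios to the sides.

The \emph{sign} of a preimage is the sign of $\det\mu'$ there. For generic $s$, let $N^\eta_\sigma$ be the number of preimages of $s^\sigma$ of sign $\eta$.

\begin{prop}\label{prop:tripod}
For generic $s$, and for all $\sigma$ and $\eta$,
\[
N^\eta_\sigma-N^{-\eta}_\sigma\le\sum_{\rho\sim\sigma}N^\eta_\rho+\chi_\eta(\sigma).
\]
\end{prop}

\begin{proof}
The three legs at $s^\sigma$ form a tripod. The preimage of each leg is a compact one-manifold, which we give the colour of that leg. Discard its closed components. What remains is a finite plane graph in $O$. One arc of each colour ends at every preimage of $s^\sigma$, and exactly one arc ends at every preimage of a point $s^\rho$ with $\rho\sim\sigma$. All other ends of arcs of colour $j$ lie on $O_j$. The arcs are disjoint except at the preimages of $s^\sigma$.

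Direct the legs away from $s^\sigma$. Direct each arc so that $\mu$ takes its left side to the left side of the leg if $\eta=1$, and to the right side if $\eta=-1$. By transversality this rule is consistent along the arc. Then $\mu$ preserves directions near a preimage of sign $\eta$, and reverses them near a preimage of sign $-\eta$. Thus all three arcs point away from a preimage of $s^\sigma$ of sign $\eta$, which we call a \emph{source}. All three point towards a preimage of $s^\sigma$ of sign $-\eta$, which we call a \emph{sink}. The graph has the following two properties.
\begin{enumerate}
\item[(a)] An arc of colour $j$ terminates at a sink, at a preimage of sign $\eta$ of some $s^\rho$ with $\rho\sim\sigma$, or on $O_j$.
\item[(b)] The cyclic order of the colours at a source is that of the sides along $\partial O$ if $\chi_\eta(\sigma)=1$, and is the reverse if $\chi_\eta(\sigma)=0$. The order at a sink is opposite to the order at a source.
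\end{enumerate}
Property (a) follows from the choice of directions. For (b), note that the legs at $s$ itself run inside $O$ until they reach the sides of their own colours. They therefore leave $s$ in the cyclic order of the sides. Applying $R_\sigma$ and then a local inverse of $\mu$ at a source multiplies the orientation by $p(\sigma)\eta$. At a sink the factor is $-p(\sigma)\eta$.

Suppose that an arc joins a source to a sink, and take a thin disc around it. Four other strands cross the boundary of this disc, two leaving the source and two entering the sink. The cyclic orders at the source and the sink are opposite, so strands of equal colour lie on the same side of the arc. Erase the graph inside the disc, and join the strands of equal colour by two disjoint paths parallel to the erased arc. Their directions match. Discard any closed curves that result. The new plane graph still satisfies (a) and (b), and has one source and one sink fewer.

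Repeat this until no arc joins a source to a sink. At least $N^\eta_\sigma-N^{-\eta}_\sigma$ sources remain. By (a), at most $\sum_{\rho\sim\sigma}N^\eta_\rho$ of them have an arc that fails to reach $\partial O$. Each of the others is joined to $O_x$, $O_y$ and $O_z$ by its arcs of colours $x$, $y$ and $z$ respectively.

At a source of this last kind the colours occur in the cyclic order of the sides. By (b), there is no such source if $\chi_\eta(\sigma)=0$. In any case there is at most one. Its three arcs cut $O$ into three regions, each meeting only two sides, and the arcs of a second such source would have to lie in a single region.
\end{proof}

\subsection{The invariant $\Delta(H)$}\label{sec:T}

\begin{lem}\label{lem:T}
If $H$ is nonconformal, then $\Delta(H)=2T$.
\end{lem}

\begin{proof}
Definition \eqref{eq:Delta} reads
\[
\Delta(H)=2\max\big(0,\ G_{-1}(\sigma_+)-\chi,\ G_{1}(\sigma_-)-\chi\big).
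\]
Suppose that $G_\eta(\sigma)>\min(\chi,\chi_\eta(\sigma))$ for some $\sigma$ and $\eta$. We show that $\chi=\chi_\eta(\sigma)$, and that $\sigma$ is the only vertex at which $\eta d$ is greatest. It follows that the maximum above and the maximum in \eqref{eq:T} have the same positive terms, which proves the lemma.

Put $m_j=-\eta\sigma_jk_j$, and let $\rho$ differ from $\sigma$ in the $j$th coordinate only. By \eqref{eq:d}, the difference $\eta(d_\sigma-d_\rho)$ equals $m_j+\eta p(\sigma)$ if $e\in\{\sigma,\rho\}$, and $m_j$ otherwise. Hence
\[
m_j\ge\eta(d_\sigma-d_\rho)-\chi_\eta(\sigma)\ge G_\eta(\sigma)-\chi_\eta(\sigma).
\]
If $G_\eta(\sigma)>\chi_\eta(\sigma)$, this gives $m_j\ge1$. Otherwise our supposition forces $G_\eta(\sigma)=\chi_\eta(\sigma)=1$ and $\chi=0$. Then $m_j\ge0$, and $k_j\ne0$ by \eqref{eq:chi}, so again $m_j\ge1$. Therefore
\[
-\eta\,p(\sigma)\,k_xk_yk_z=m_xm_ym_z>0,
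\]
which shows that $\chi=\chi_\eta(\sigma)$.

If $\rho\sim\sigma$, then $\eta(d_\sigma-d_\rho)\ge G_\eta(\sigma)>0$. If $\rho$ differs from $\sigma$ in two or three coordinates, then \eqref{eq:d} gives $\eta(d_\sigma-d_\rho)\ge\sum_{j:\,\rho_j\ne\sigma_j}m_j-1>0$. So $\eta d$ is greatest at $\sigma$ alone.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}

\begin{proof}
Let $\nu\in H\cap W^{1,2}$, and let $\epsilon>0$ be small. There is a smooth map $\mu:O\to S^2$ with
\[
\sup|\mu-\nu|<\epsilon,\qquad E(\mu)<E(\nu)+\epsilon .
\]
To obtain it, identify $O$ conformally with a quarter-disc by stereographic projection. Precompose $\nu$ with a slight contraction towards an interior point, so that it is defined on a neighbourhood of the quarter-disc. Then mollify, and project radially onto $S^2$. Since $\nu$ is continuous, these approximations converge to $\nu$ both uniformly and in $W^{1,2}$.

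The map $\mu$ satisfies \eqref{eq:approx}, and so does every map in the shortest-geodesic homotopy from $\nu$ to $\mu$. For $s\in O^\epsilon$, the boundary values of this homotopy therefore avoid the points $s^\rho$. Thus $N^{1}_\rho-N^{-1}_\rho=d_\rho$ when $s$ is generic. The total number $D_\rho(s)$ of preimages of $s^\rho$ then satisfies, for either sign $\eta$,
\[
D_\rho(s)-|d_\rho|=2\big(N^\eta_\rho-\Phi(\eta d_\rho)\big)\ge0 .
\]
Sum over $\rho$, keep only the neighbours of a given $\sigma$, and apply Proposition~\ref{prop:tripod}. This gives
\[
\sum_\rho\big(D_\rho(s)-|d_\rho|\big)\ge2\big(G_\eta(\sigma)-\chi_\eta(\sigma)\big)
\]
for all $\sigma$ and $\eta$. The left side is also nonnegative, so it is at least $2T$. Moreover $2T\ge\Delta(H)$, by Lemma~\ref{lem:T} if $H$ is nonconformal and trivially otherwise. The inequality $|\mu'|^2\ge2|\det\mu'|$ and the area formula now give
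\[
E(\nu)+\epsilon>E(\mu)\ge2\int_{O^\epsilon}\sum_\rho D_\rho(s)\,dA
\ge2\operatorname{area}(O^\epsilon)\Big(\sum_\rho|w_\rho|+\Delta(H)\Big).
\]
As $\epsilon\to0$, the area of $O^\epsilon$ tends to $\pi/2$, and the theorem follows.
\end{proof}

\section{Upper bound for $\Ecal(H)$}\label{sec:upper}

We record the degrees of a map, or of a class, in its \emph{charge}
\[
f=\sum_\sigma p(\sigma)\,d_\sigma\,[\sigma],
\]
a formal integer combination of the vertices of the cube. The charge determines the homotopy class. An \emph{arrow} $a\to b$ is an ordered pair of adjacent vertices, and its \emph{direction} is the coordinate in which they differ.

The isometry $R_\tau$ has charge $[\tau]$ and energy $\pi$. In Section~\ref{sec:quarter} we show that inserting a quarter-sphere at a corner adds a term $[b]-[a]$ to the charge, at an energy cost arbitrarily close to $2\pi$. In Section~\ref{sec:connection} we find how many such terms are needed. We begin with two examples.

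\subsection{Two examples}\label{sec:example}

Take $e=(\sg+++)$, $k=(1,1,1)$ and $\Omega=3\pi/2$, as in \cite[Section 3.1]{mrz}. The charge is
\[
f=[\sg++-]+[\sg+-+]+[\sg-++]-[\sg+++]-[\sg---].
\]
It is obtained from $[\sg++-]$ by means of the three arrows
\[
(\sg+++)\to(\sg-++),\qquad(\sg---)\to(\sg--+),\qquad(\sg--+)\to(\sg+-+).
\]
The resulting energies approach $7\pi$, in agreement with $\sum_\sigma|w_\sigma|=5$, $\Delta(H)=2$ and $A(H)=4$. The excess $\Delta(H)$ arises from the cancellation at $(\sg--+)$.

Next take $e=(\sg+++)$, $k=(1,1,0)$ and $\Omega=-\pi/2$. By \eqref{eq:d}, the nonzero wrapping numbers are
\[
w_{++-}=1,\qquad w_{--+}=w_{---}=-1 .
\]
So $f=[\sg++-]+\big([\sg--+]-[\sg---]\big)$. Lemma~\ref{lem:quarter} below, with a single insertion at $\zhat$, gives $\Ecal(H)\le3\pi$, and Theorem~\ref{thm:1} gives equality. Here $\sigma_+=(\sg++-)$, and its three neighbours have wrapping number zero. Taking $\chi=0$ in \eqref{eq:Delta} would give $\Delta(H)=2$ and an energy of $5\pi$. This is why the case $k_xk_yk_z=0$ belongs in the first line of \eqref{eq:chi}.

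\subsection{Quarter-sphere configurations}\label{sec:quarter}

Call a map in $\Ccal_T(O,S^2)$ \emph{admissible} if it is Lipschitz and is constant near each corner of $O$.

\begin{lem}\label{lem:quarter}
Let $\epsilon>0$.
\begin{enumerate}
\item[(i)] For each vertex $\tau$ there is an admissible map with charge $[\tau]$, edge signs $\tau$ and energy at most $\pi+\epsilon$.
\item[(ii)] Let $\nu$ be admissible, with charge $f$ and edge signs $e$. Let $a\to b$ be an arrow of direction $j$ with $a_j=e_j$. Then there is an admissible map with charge $f+[b]-[a]$ and energy at most $E(\nu)+2\pi+\epsilon$. Its edge signs are those of $\nu$, with $e_j$ reversed.
\end{enumerate}
\end{lem}

\begin{proof}
We use spherical polar coordinates $(\theta,\phi)$ about a corner of $O$, where $\theta$ is the distance from the corner and $0\le\phi\le\pi/2$. Let $\lambda>0$ be small.

(i) Precompose $R_\tau$ with the map of $O$ given by $(\theta,\phi)\mapsto(\max(0,2\theta-2\lambda),\phi)$ within distance $2\lambda$ of each corner, and by the identity elsewhere. The result is admissible and covers $\Sigma_\tau$ once, with sign $p(\tau)$. Its derivative is bounded independently of $\lambda$, and it differs from $R_\tau$ on a set of area $O(\lambda^2)$. Its energy therefore tends to $\pi$ as $\lambda\to0$.

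(ii) After a cyclic permutation of the axes, we may take $j=z$. Put $t=\log\tan(\theta/2)$, so that $(t,\phi)$ are conformal coordinates on $O\setminus\{\zhat\}$. Choose $t_1<0$ such that $\nu=a_z\zhat$ for $t\le t_1$. Solve
\[
\dot\alpha=\sin\alpha+\lambda,\qquad\alpha(t_1)=\pi,
\]
backwards in $t$. Since $\dot\alpha\ge\lambda$ while $0\le\alpha\le\pi$, the solution reaches $0$ at a finite time $t_0$. Set $\alpha=0$ for $t\le t_0$. On the region $t\le t_1$, replace $\nu$ by
\[
R_b\big(\sin\alpha(t)\cos\phi,\ \sin\alpha(t)\sin\phi,\ \cos\alpha(t)\big).
\]
This equals $-b_z\zhat=a_z\zhat$ at $t=t_1$, equals $b_z\zhat$ near the corner, and satisfies the boundary conditions at $\phi=0$ and $\phi=\pi/2$. So the new map is admissible and has the stated edge signs. The inserted piece covers $\Sigma_b$ and $\Sigma_a$ once each, with sign $p(b)=-p(a)$, and meets no other sector. It therefore adds $[b]-[a]$ to the charge. Its energy is
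\[
\frac\pi2\int_{t_0}^{t_1}\big(\dot\alpha^2+\sin^2\alpha\big)\,dt
\le\pi\int_{t_0}^{t_1}\dot\alpha^2\,dt
=\pi\int_0^\pi(\sin\alpha+\lambda)\,d\alpha=2\pi+\pi^2\lambda .\qedhere
\]
\end{proof}

\subsection{Minimal connections on the cube}\label{sec:connection}

Let $f$ be the charge of a class $H$. A \emph{connection} of length $n$ consists of a vertex $\tau$, called the \emph{base}, and $n$ arrows $a_i\to b_i$, not necessarily distinct, such that
\begin{equation}\label{eq:connection}
f=[\tau]+\sum_{i=1}^n\big([b_i]-[a_i]\big).
\end{equation}
Connections exist, because the cube is connected and the coefficients of $f$ add up to $1$ by \eqref{eq:sum}. A connection is \emph{minimal} if $n$ is least among all choices of base and arrows.

Let $F_j=\{\sigma:\sigma_j=\tau_j\}$ be the face of the cube through $\tau$ normal to $\jhat$. Every arrow of direction $j$ either leaves or enters $F_j$, and no other arrow does. Apply the linear functional $[\sigma]\mapsto\tau_j\sigma_j$ to \eqref{eq:connection}. By \eqref{eq:sum} the left side becomes $\tau_je_j$, so
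\begin{equation}\label{eq:balance}
\#\{\text{arrows leaving }F_j\}-\#\{\text{arrows entering }F_j\}=\half(1-\tau_je_j)\in\{0,1\}.
\end{equation}

\begin{prop}\label{prop:connection}
A minimal connection of length $n$ with base $\tau$ satisfies
\[
n+1=\sum_{p(\sigma)=p(\tau)}|d_\sigma| .
\]
In particular, $n+1\le A(H)$.
\end{prop}

\begin{proof}
Each arrow has exactly one end with the parity of $\tau$. So exactly $n+1$ of the terms $\pm[\sigma]$ on the right of \eqref{eq:connection} have that parity, and it suffices to show that no two of them cancel.

By minimality, no arrow occurs together with its reverse. Also no arrow starts at $\tau$, since $[\tau]+([b]-[\tau])$ could be replaced by the base $[b]$. A cancellation would therefore come from two arrows $u\to v$ and $v\to v'$, with $p(v)=p(\tau)$ and $v\ne\tau$. Together with the base, these contribute
\[
[v']+\big([\tau]-[u]\big).
\]
If $u\sim\tau$, this is a base and a single arrow, contrary to minimality. Since $u$ and $\tau$ have opposite parity, the only other possibility is $u=-\tau$.

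In that case $u\to v$ enters $F_j$, where $j$ is its direction. By \eqref{eq:balance}, some arrow $a\to b$ leaves $F_j$. We know that $a\ne\tau$. Also $a\ne v$, since otherwise $a\to b$ would be the reverse of $u\to v$. So $a\to b$ is a third arrow. Now $\tau$ and $v$ are opposite corners of the square $F_j$, so $a$ is adjacent to both. Reversing the $j$th coordinate in $a\sim v$ gives $b\sim u$. The base and the three arrows contribute
\[
[v']+\big([\tau]-[a]\big)+\big([b]-[u]\big),
\]
which is a base and two arrows. This again contradicts minimality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

\begin{proof}
Take a minimal connection for $H$, with base $\tau$ and length $n$. By \eqref{eq:balance}, its arrows of direction $j$ can be listed so that they alternately leave and enter $F_j$, beginning with one that leaves. The $j$th coordinates of their starting points are then $\tau_j,-\tau_j,\tau_j,\dots$.

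Start from the map of Lemma~\ref{lem:quarter}(i), and insert the arrows in this order, for $j=x,y,z$ in turn. An insertion in direction $j$ reverses the $j$th edge sign and no other, so the hypothesis of Lemma~\ref{lem:quarter}(ii) holds at every step. The final map has the charge of $H$, and so belongs to $H$. Its energy is at most $(2n+1)\pi+(n+1)\epsilon$. Letting $\epsilon\to0$ and using Proposition~\ref{prop:connection}, we obtain
\[
\Ecal(H)\le\big(2A(H)-1\big)\pi .
\]

For the second inequality, let $X$ be the set of vertices of a parity at which $A(H)$ is attained, and let $Y$ be the other four vertices. We must show that
\begin{equation}\label{eq:XY}
\sum_{\rho\in X}|d_\rho|-\sum_{\rho\in Y}|d_\rho|\le1+\Delta(H).
\end{equation}
If $H$ does not have wrapping numbers of both signs, this follows at once from the first sum rule in \eqref{eq:sum}. So assume that $H$ is nonconformal, and for $\rho\in X$ choose a sign $\xi(\rho)$ with $\xi(\rho)d_\rho=|d_\rho|$.

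Suppose that an even number of these four signs are negative. There are eight such patterns on $X$, and they are the restrictions of the eight functions $\pm1,\pm\rho_x,\pm\rho_y,\pm\rho_z$. Extend $\xi$ to the cube accordingly. Then \eqref{eq:sum} gives
\[
\sum_{\rho\in X}|d_\rho|=\sum_{\rho\in Y}\xi(\rho)d_\rho\pm1\le\sum_{\rho\in Y}|d_\rho|+1,
\]
and \eqref{eq:XY} holds.

Otherwise one sign, say $\xi(\sigma)=\eta$, differs from the other three. The first sum rule says that $\sum_Xd_\rho=\sum_Yd_\rho+p(\sigma)$. Hence
\[
\sum_{\rho\in X}|d_\rho|=2\eta d_\sigma-\eta\sum_{\rho\in X}d_\rho
=2\eta d_\sigma-\eta\sum_{\rho\in Y}d_\rho-\eta\,p(\sigma).
\]
The neighbours of $\sigma$ all lie in $Y$, and $\eta\,p(\sigma)=2\chi_\eta(\sigma)-1$. Therefore
\begin{align*}
\sum_{\rho\in X}|d_\rho|-\sum_{\rho\in Y}|d_\rho|
&=2\eta d_\sigma-2\sum_{\rho\in Y}\Phi(\eta d_\rho)-\eta\,p(\sigma)\\
&\le2\big(G_\eta(\sigma)-\chi_\eta(\sigma)\big)+1\le2T+1 .
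\end{align*}
By Lemma~\ref{lem:T}, this is \eqref{eq:XY}.
\end{proof}

\end{document}
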